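# A short proof of Wu's theorem on the cuspidal eigenvariety for $\mathrm{GSp}_{2g}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J.-F. Wu's theorem on the cuspidal eigenvariety for $\mathrm{GSp}_{2g}$, its pairing, and its ramification at good classical points. The pairing is obtained as a Shapovalov form. The assertions about ramification follow from a parity argument, which shows that good classical points do not exist. As a complement, we prove a ramification criterion in arbitrary rank, to which this obstruction does not apply.

**Contents.** 1. Introduction. 2. Distributions. 3. The parabolic cohomology and the eigenvariety. 4. Good points and the ramification locus.

## 1 Introduction

### 1.1 Overview

The cuspidal eigencurve carries a pairing that detects where it ramifies over the weight space. This was found by W. Kim [Kim] and recast in terms of $L$-ideals by J. Bellaïche [Bel]. For Siegel modular forms, F. Andreatta, A. Iovita and V. Pilloni asked whether the weight map is unramified at classical points [AIP, Open Problem 1]. With that question in view, J.-F. Wu [Wu] carried the method over to $\mathrm{GSp}_{2g}$, in the framework of C. Johansson and J. Newton [JN]. Related pairings have since been built for Hilbert modular forms [BBL], for Bianchi modular forms [LW], and for Hida families on general reductive groups [Kre].

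Our purpose is to prove Wu's main theorem. Its terminology is recalled in §3.3 and §4.2.

**Theorem 1.1.1** ([Wu, §1.1]). *Let $g\ge1$, let $p$ be an odd prime, and let $N>3$ be prime to $p$. Let $X$ be the complex Siegel modular variety of genus $g$, with level $\Gamma(N)$ away from $p$ and strict Iwahori level at $p$.*

1. *The finite slope parabolic cohomology groups $H^\bullet_{\rm par}(X,D^\dagger_\kappa)^{\le h}$ define an eigenvariety $\mathrm{wt}:\mathcal E_0\to\mathcal W$. It admits a closed immersion over $\mathcal W$ into the Johansson–Newton eigenvariety $\mathcal E$, as its cuspidal part.*
2. *Let $\pi:\mathcal E_0\to\mathcal Z$ be the map to the Fredholm hypersurface, and let $\mathscr H_{\rm par}$ be the coherent sheaf of total parabolic cohomology on $\mathcal Z$. The pairing on distributions induces a Hecke-equivariant pairing $\mathscr H_{\rm par}\times\mathscr H_{\rm par}\to\mathscr O_{\mathcal Z}$ and a pairing $\pi^*\mathscr H_{\rm par}\times\pi^*\mathscr H_{\rm par}\to\mathscr O_{\mathcal E_0}$.*
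3. *Let $x$ be a good classical point of the flat locus $\mathcal E_0^{\rm fl}$. On a small clean neighbourhood of $x$, the pairing determines a function $L^{\rm adj}$ up to a unit, and $L^{\rm adj}(x)=0$ exactly when $\mathrm{wt}$ is ramified at $x$.*
4. *If this point $x$ is also smooth, then $\operatorname{ord}_xL^{\rm adj}=e(x)$.*

At a good point, the total parabolic cohomology is free of rank one over the Hecke algebra. Whether such points exist is left open in [Wu, §1.2]. We prove (3) and (4) by settling this for all algebraic weights and all slopes.

**Theorem 1.1.2.** *No point of $\mathcal E_0$ whose weight lies in $\mathbf Z^g$ is good.*

Thus (3) and (4) hold exactly as stated, but vacuously. In Theorem 4.3.1, which is not part of the proof of Theorem 1.1.1, we recover their conclusions with "rank one" replaced by "any rank". That theorem needs a specialisation hypothesis, which we verify away from the boundary cohomology.

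### 1.2 Some remarks

1. The proof is shortened in three places. A single formula gives the convergence of the pairing and all its adjointness properties at $p$. Compact supports are handled by a subcomplex, so no second Fredholm hypersurface is needed. Finally, (3) and (4) use no differents, no comparison of ideals and no non-degeneracy statement. Their inputs are the control theorem, which we prove, and the Hodge decomposition of classical parabolic cohomology, which we quote.

2. Some vacuity is inherent in the statement. For $g\equiv1,2\pmod 4$, assertion (4) would be false at any smooth good classical point (Remark 4.2.2), so every proof has to exclude such points.

3. Two steps are implicit in [Wu]. The form on distributions is not invariant, so the cup product must be twisted by an involution of $X$. We do this in §3.1. Also, the passage from non-degeneracy in one weight to non-degeneracy in a family, at the end of [Wu, §4.3], presupposes that parabolic cohomology commutes with specialisation at that weight. Our proof of Theorem 1.1.1 needs this only at a generic weight, where it is automatic.

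4. Several ideas are borrowed. The form in §2.3 is Wu's, viewed as the contravariant form of Shapovalov [Sha]. A similar big cell function is used in [Kre]. Atkin–Lehner twists of the cup product occur in [Kim], [Bel], [BBL] and [Kre], and the argument of §3.2 is Gelfand's trick. The control theorem is due to Ash–Stevens [AS] and Urban [Urb]. That complex conjugation has trace zero in odd Hodge weight is classical. Deforming $p$-adically to compute such a trace is done, for Galois representations, by Taïbi [Taï] and Caraiani–Le Hung [CL]. The algebra in §4.3 extends Bellaïche's rank one computation.

**Outline of the paper.** Section 2 constructs the form on distributions. Section 3 proves (1) and (2). Section 4 proves Theorem 1.1.2, hence (3) and (4), and ends with the complement in arbitrary rank.

**Notations and conventions.**

- $G=\mathrm{GSp}_{2g}$ is defined by $J=\begin{pmatrix}0&-\breve 1_g\\ \breve 1_g&0\end{pmatrix}$, where $\breve 1_g$ has ones on the antidiagonal and zeros elsewhere. The similitude character is $\varsigma$.
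- $n_0=g(g+1)/2$, and $|i|$ is the sum of the entries of a tuple $i$.
- We fix an embedding $\mathbf Q_p\subset\mathbf C$.

## 2 Distributions

### 2.1 Groups and an anti-involution

The strict Iwahori group $I$ consists of the matrices $\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G(\mathbf Z_p)$ for which, modulo $p$, the block $c$ vanishes and $a,d$ are diagonal. It has an Iwahori decomposition $I=I^-T_0I^+$ into its lower unipotent, diagonal and upper unipotent elements.

Let $\Sigma$ be the monoid generated by
$$u_0=\operatorname{diag}(1_g,p1_g),\qquad u_i=\operatorname{diag}(1_{g-i},\,p1_{2i},\,p^21_{g-i})\quad(0<i<g),$$
and put $u=\prod_i u_i=\operatorname{diag}(1,p,\dots,p^{2g-1})$. For $s\in\Sigma$ we have $sI^-s^{-1}\subset I^-$ and $s^{-1}I^+s\subset I^+$. Hence $\Delta=I^-\Sigma T_0I^+$ is a monoid. We write its elements, uniquely, as $nstn'$ in this order.

Define an anti-involution of $G$ over $\mathbf Q$ by
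$$\alpha^*=u_0\,{}^{\mathtt t}\alpha\,u_0^{-1},\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}^*=\begin{pmatrix}{}^{\mathtt t}a&{}^{\mathtt t}c/p\\ p\,{}^{\mathtt t}b&{}^{\mathtt t}d\end{pmatrix}.$$
It fixes diagonal matrices and exchanges $I^-$ with $I^+$. In particular it preserves $I$ and $\Delta$.

### 2.2 The modules of Johansson–Newton

Let $R$ be a Banach–Tate $\mathbf Z_p$-algebra with a noetherian ring of definition, and let $\kappa:(\mathbf Z_p^\times)^g\to R^\times$ be a continuous character. We view $\kappa$ on $T_0$ through the first $g$ diagonal entries. The norm is chosen adapted to $\kappa$. This means that $|\kappa|\le1$ and that there is a least $r_\kappa\in[1/p,1)$ with $|\kappa(t)-1|\le r_\kappa$ for all $t\equiv1\pmod p$.

Choose topological generators $n_1,\dots,n_d$ of the intersections of $I^-$ with the negative root groups, and put $b^i=(n_1-1)^{i_1}\cdots(n_d-1)^{i_d}$. Let $\delta$ be the Dirac measure at $1\in I^-$. For $r_\kappa\le r<1$, set
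$$D^r_\kappa=\Big\{\sum_i a_ib^i\delta:\ a_i\in R,\ |a_i|r^{|i|}\to0\Big\},\qquad \Big\|\sum_i a_ib^i\delta\Big\|_r=\max_i|a_i|r^{|i|},$$
and let $D^\dagger_\kappa=\bigcap_rD^r_\kappa$.

We take the following from [JN, §§3.2–3.3]. The norm is submultiplicative for convolution, and $n\mapsto n\delta$ is continuous on $I^-$. The monoid $\Delta$ acts on $D^r_\kappa$ by operators of norm at most $1$, the element $u$ acts compactly, and the action is determined by
$$(nstn')\,\delta=\kappa(t)\,n\delta .$$
These are the coefficient modules of [Wu].

### 2.3 The Shapovalov form

Put $e_\kappa(nstn')=\kappa(t)$, and let $\varepsilon(\sum a_ib^i\delta)=a_0$ be the total mass. Then
$$\varepsilon(\alpha\delta)=e_\kappa(\alpha)=e_\kappa(\alpha^*)\qquad(\alpha\in\Delta).\tag{2.1}$$

**Proposition 2.3.1.** *If $r^2\ge r_\kappa$, there is a unique continuous $R$-bilinear form on $D^r_\kappa$ with*
$$[\alpha\delta,\beta\delta]^\circ=e_\kappa(\beta^*\alpha)\qquad(\alpha,\beta\in\Delta).$$
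*It is symmetric, and $[\alpha\mu,\nu]^\circ=[\mu,\alpha^*\nu]^\circ$ for all $\alpha\in\Delta$.*

*Proof.* Set $[b^i\delta,b^j\delta]^\circ=\varepsilon((b^j)^*b^i\delta)$. This is symmetric in $i,j$ by (2.1). Since $(b^j)^*\in\mathbf Z[I]$, its norm is at most $\|b^i\delta\|_{r^2}=r^{2|i|}$. By symmetry its norm is also at most $r^{2|j|}$, hence at most $r^{|i|+|j|}$. So these values define a continuous form on $D^r_\kappa$.

By linearity, the required formula holds when $\alpha$ and $\beta$ are products $n_1^{a_1}\cdots n_d^{a_d}$ with non-negative integer exponents. By continuity it holds on $I^-$. It then holds on $\Delta$, since multiplying $\alpha$ or $\beta$ on the right by $stn'$ multiplies both sides by $\kappa(t)$. Uniqueness and adjointness follow because the $\alpha\delta$ span a dense submodule. ∎

The form is compatible with changes of $r$ and $R$. It is also Wu's form. Indeed, on $I$ the function $e_\kappa$ is the function $e_\kappa^{\rm hst}$ of [Wu, §2.3] applied to the upper left block, since $ntn'$ and $t$ have the same leading minors. The upper left block of $\beta^*\alpha$ is ${}^{\mathtt t}\beta_a\alpha_a+{}^{\mathtt t}\beta_c\alpha_c/p$, which gives the kernel of Wu's double integral.

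## 3 The parabolic cohomology and the eigenvariety

### 3.1 A twisted cup product

Let $\mathbb H$ be the union of the two Siegel half spaces. We regard it as the set of complex structures $\mathbf j\in\mathrm{Sp}_{2g}(\mathbf R)$ with $J\mathbf j$ definite, on which $G(\mathbf R)$ acts by conjugation. Let $K=\Gamma(N)^pI$. Then
$$X=X_K=G(\mathbf Q)\backslash G(\mathbf A_f)\times\mathbb H/K$$
is a complex manifold of dimension $n_0$.

For a $\Delta$-module $D$, consider the $G(\mathbf Q)$-invariant singular cochains on $G(\mathbf A_f)\times\mathbb H$ with values in $D$. An element $\alpha\in G(\mathbf A_f^p)\times\Delta$ acts on them by $(\alpha\phi)(\sigma)=\alpha_p\phi(\sigma\alpha)$. The $K$-invariant cochains compute $H^\bullet(X,D)$, and those with compact support in $X$ compute $H_c^\bullet(X,D)$. The parabolic cohomology $H^\bullet_{\rm par}$ is the image of $H_c^\bullet\to H^\bullet$.

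Let $w=u_0J$, so that $w^2=-p$. The automorphism
$$\theta(y)=(y^*)^{-1}=\varsigma(y)^{-1}wyw^{-1}$$
preserves $G(\mathbf Q)$ and $K$. Hence $\theta(y,\mathbf j)=(\theta(y),w\mathbf jw^{-1})$ induces an involution of $X$.

Take $D=D^\dagger_\kappa$, or $D=D^r_\kappa$ with $r^2\ge r_\kappa$. Given cochains $\phi,\psi$, define an $R$-valued cochain by
$$\{\phi,\psi\}(\sigma)=[\phi(\sigma'),\psi(\theta\sigma'')]^\circ,$$
where $\sigma'$ and $\sigma''$ are the front and back faces of $\sigma$. Since $\theta(\sigma\alpha)\alpha^*=\theta\sigma$, Proposition 2.3.1 gives
$$\{\alpha\phi,\psi\}=\alpha\{\phi,\alpha^*\psi\},\tag{3.1}$$
where $\Delta$ acts trivially on $R$.

**Proposition 3.1.1.** *The formula $[\phi,\psi]=\int_X\{\phi,\psi\}$ defines an $R$-bilinear pairing*
$$H^q_{\rm par}(X,D)\times H_{\rm par}^{2n_0-q}(X,D)\to R.$$

*Proof.* Represent both classes by compactly supported cocycles. By (3.1) for $\alpha\in K$, the cochain $\{\phi,\psi\}$ is a compactly supported cocycle on $X$. Suppose $\psi=d\psi'$, with no condition on the support of $\psi'$. Then $\{\phi,\psi\}=\pm d\{\phi,\psi'\}$ and $\{\phi,\psi'\}$ has compact support, so the integral vanishes. The same argument applies to $\phi$. ∎

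We extend the pairing to total cohomology by zero on non-complementary degrees.

### 3.2 Hecke operators

The commutative $\mathbf Z_p$-algebra $\mathbb T$ is generated by the operators $[K\alpha K]$, where $\alpha$ is one of the $u_i$ or an integral matrix in $G(\mathbf Q_\ell)$ with $\ell\nmid pN$. It contains $U_p=[KuK]$.

**Lemma 3.2.1.** *Every element of $\mathbb T$ is self-adjoint for $[\cdot,\cdot]$.*

*Proof.* By the Cartan decomposition, each generator has a diagonal representative $\alpha$, so that $\alpha^*=\alpha$. Put $K'=K\cap\alpha K\alpha^{-1}$. Then $\theta K'=\alpha^{-1}K'\alpha$ and $[K\alpha K]=\sum_{\gamma\in K/K'}\gamma\alpha$. By (3.1),
$$\{[K\alpha K]\phi,\psi\}=\sum_\gamma\gamma\{\alpha\phi,\psi\},\qquad \{\phi,[K\alpha K]\psi\}=\sum_\gamma\theta(\gamma)\{\phi,\alpha\psi\}.$$
The integrals of these over $X$ are $\int_{X_{K'}}\{\alpha\phi,\psi\}$ and $\int_{X_{\theta K'}}\{\phi,\alpha\psi\}$. They agree by (3.1), because right translation by $\alpha$ is a biholomorphism $X_{K'}\to X_{\theta K'}$. ∎

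### 3.3 The cuspidal eigenvariety

Fix a finite triangulation of the Borel–Serre compactification of $X$, with boundary $\partial X$. Let $C(D)$ be the simplicial cochain complex, and let $C_c(D)$ be the subcomplex of cochains vanishing on $\partial X$. They compute $H^\bullet$ and $H_c^\bullet$, and their terms are finite sums of copies of $D$.

Hecke correspondences preserve the boundary. So a homotopy equivalence between the singular and simplicial chains of the pair lifts $U_p$ to an endomorphism $\tilde U$ of $C(D)$ that preserves $C_c(D)$. It is given by matrices with entries in $\mathbf Z[IuI]$, independent of $D$.

As in [Wu], we apply the Fredholm theory of [JN, §§2.2–2.3, §4.1] to this complex over the weight space $\mathcal W=\operatorname{Spa}(\mathbf Z_p[[(\mathbf Z_p^\times)^g]])^{\rm an}$. For an open affinoid $\mathcal U\subset\mathcal W$, write $A=\mathscr O(\mathcal U)$ and let $\kappa_{\mathcal U}$ be the universal weight. The theory provides the following.

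- The series $\det(1-T\tilde U\mid C(D^r_{\kappa_{\mathcal U}}))$ glue to a series $F$, whose zero locus is $\mathcal Z\subset\mathbb A^1_{\mathcal W}$.
- The space $\mathcal Z$ is covered by charts $\mathcal Z_{\mathcal U,h}$ indexed by the *slope data* $(\mathcal U,h)$. For a slope datum, $F=QS$ over $A$, where $Q$ is the factor of slope $\le h$, scaled to be monic, and $(Q,S)=1$. The chart has ring $A[T]/(Q)$.
- The corresponding summand $C^{\le h}$ is a complex of finite projective $A$-modules. It is independent of $r$ and commutes with base change.
- Its total cohomology is $H=H^\bullet(X,D^\dagger_{\kappa_{\mathcal U}})^{\le h}$. These modules form a coherent sheaf $\mathscr H$ on $\mathcal Z$ with an action of $\mathbb T$, on which $T$ acts as $U_p^{-1}$.

The eigenvariety $\mathcal E$ is the relative adic spectrum of the $\mathscr O_{\mathcal Z}$-algebra $\mathscr T\subset\mathscr End(\mathscr H)$ generated by $\mathbb T$.

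*Proof of Theorem 1.1.1(1).* The operator $\tilde U$ is block triangular, so its Fredholm determinant on $C_c$ divides $F$. The same slope data therefore serve for $C_c$, and the modules $H_c=H_c^\bullet(X,D^\dagger_{\kappa_{\mathcal U}})^{\le h}$ form a coherent sheaf $\mathscr H_c$ on $\mathcal Z$. The image $\mathscr H_{\rm par}$ of $\mathscr H_c\to\mathscr H$ is coherent and $\mathbb T$-stable. Its sections on a chart are $H_{\rm par}=\operatorname{im}(H_c\to H)$.

Let $\mathscr T_{\rm par}$ be the quotient of $\mathscr T$ that acts faithfully on $\mathscr H_{\rm par}$, and let $\mathcal E_0$ be its relative adic spectrum. This is the closed subspace of $\mathcal E$ cut out by the annihilator of the classes vanishing on $\partial X$, that is, the cuspidal part. Since $H_{\rm par}$ is finite and faithful over its Hecke algebra, the points above a maximal ideal $\mathfrak m\subset A$ are the eigensystems in $H_{\rm par}/\mathfrak mH_{\rm par}$. ∎

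*Proof of Theorem 1.1.1(2).* On each chart, Proposition 3.1.1 and Lemma 3.2.1 give a Hecke-equivariant pairing $[\cdot,\cdot]:H_{\rm par}\times H_{\rm par}\to A$. We make it $\mathscr O_{\mathcal Z}$-bilinear by taking residues against $dT/F$.

Let $n=\deg Q$. For $f\in A[T]/(Q)$, let $\operatorname{res}(f)$ be the coefficient of $T^{n-1}$ in the remainder of $f/S$ modulo $Q$. The matrix $(\operatorname{res}(ST^iT^j))_{0\le i,j<n}$ has ones on the antidiagonal and zeros above it, so the form $\operatorname{res}(ff')$ is perfect. Hence there is a unique $\langle a,b\rangle\in A[T]/(Q)$ with
$$\operatorname{res}(f\langle a,b\rangle)=[fa,b]\qquad\text{for all }f\in A[T]/(Q).$$
By Lemma 3.2.1, this pairing is $A[T]/(Q)$-bilinear and Hecke-equivariant. Taking $f=1$ recovers $[\cdot,\cdot]$.

Overlaps of charts are obtained locally by shrinking $\mathcal U$ and passing to a factor $Q_1$ in a coprime monic factorisation $Q=Q_1Q_2$. The functional $\operatorname{res}$ commutes with shrinking $\mathcal U$. It also restricts to the functional for $Q_1$: for $\deg f<\deg Q_1$, both send $Q_2Sf$ to the coefficient of $T^{\deg Q_1-1}$ in $f$. So the pairings glue on $\mathcal Z$. Pulling back by $\pi$ gives the pairing on $\mathcal E_0$. ∎

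## 4 Good points and the ramification locus

### 4.1 Classical weights

Let $k\in\mathbf Z^g$ be dominant, that is, $k_1\ge\dots\ge k_g\ge0$, and put
$$m(k)=1+\min(k_1-k_2,\dots,k_{g-1}-k_g,\,k_g).$$
Let $V_k$ be the irreducible representation of $G$ over $\mathbf Q_p$ with highest weight $t\mapsto\prod_{i\le g}t_i^{k_i}$, and let $v$ be a highest weight vector.

For a character $\chi:(\mathbf F_p^\times)^g\to\mathbf Z_p^\times$, consider the weight $\kappa=k\chi$. It has $r_\kappa=1/p$. Let $V_\kappa$ be the space $V_k$ on which $\alpha=nstn'\in\Delta$ acts as $\chi(t)k(s)^{-1}\alpha$. In this section, slopes are $p$-adic valuations.

**Proposition 4.1.1** (Control theorem). *If $h<m(k)$, then $\delta\mapsto v$ induces isomorphisms $C(D^{1/p}_\kappa)^{\le h}\simeq C(V_\kappa)^{\le h}$ and $C_c(D^{1/p}_\kappa)^{\le h}\simeq C_c(V_\kappa)^{\le h}$.*

*Proof.* By unipotence, $b^iv=0$ for almost all $i$. So $b^i\delta\mapsto b^iv$ defines a continuous map $D_\kappa^{1/p}\to V_\kappa$. It sends $n\delta$ to $nv$, hence is $\Delta$-equivariant. Let $D'$ be its kernel.

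Put $Y_j=\log n_j$. As $p$ is odd, $\|Y_j-(n_j-1)\|_{1/p}\le p^{-2}$. By submultiplicativity, the vectors $Y^i\delta=Y_1^{i_1}\cdots Y_d^{i_d}\delta$ are again an orthogonal basis. Give $Y_j$ the height of the corresponding positive root, and extend heights additively to monomials. Then $uY^i\delta=p^{\operatorname{ht}(Y^i)}Y^i\delta$.

The monomials $Y^i$ also form the Poincaré–Birkhoff–Witt basis of the Verma module of highest weight $k$, and $Y^i\mapsto Y^iv$ is its projection onto $V_k$. The kernel of that projection is generated by the highest weight vectors $Y_{-\beta}^{\langle k,\beta^\vee\rangle+1}$ with $\beta$ simple [Hum, §21.4]. So our map is surjective, respects heights, and is injective in heights below $m(k)$. Consequently $u$ has norm at most $p^{-m(k)}$ on $D'$, and so does $\tilde U$ on $C(D')$ and $C_c(D')$.

Let $P$ be a polynomial whose roots have valuation at most $h$. A geometric series shows that $P(\tilde U)$ is invertible on $C(D')$ and $C_c(D')$. By the snake lemma, the kernel of $P(\tilde U)$ is therefore the same for the coefficients $D^{1/p}_\kappa$ and $V_\kappa$. The slope $\le h$ part is the union of these kernels. ∎

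Complex conjugation $\iota(y,\mathbf j)=(y,-\mathbf j)$ commutes with $G(\mathbf Q)$ and with right translations. It therefore acts linearly on all our cohomology groups, commuting with $\mathbb T$ and with changes of coefficients. We write $M^\pm$ for its eigenspaces on a module $M$.

We use the following standard fact. *Let $\mathbb V$ be a polarisable variation of rational Hodge structure of weight $m$, admitting a lattice, on a smooth complex algebraic variety $Y$. Then the image of $H_c^q(Y,\mathbb V)\to H^q(Y,\mathbb V)$ has a canonical Hodge structure of weight $q+m$, compatible with finite étale pull-back.* See [Sai], or [FC, Theorem VI.5.5] for Siegel varieties.

**Lemma 4.1.2.** *Suppose that $q+|k|$ is odd. Let $\tau\in\mathbb T\otimes\mathbf Q_p$ and $M=\tau H^q_{\rm par}(X,V_\kappa)$. Then $\dim M^+=\dim M^-$.*

*Proof.* The representation $V_k$ is defined over $\mathbf Q$ and gives a polarisable variation $\mathbb V_k$ of weight $-|k|$ on the tower $(X_{K'})_{K'\subset K}$. Its Hodge structure at $(y,\mathbf j)$ comes from the homomorphism $a+bi\mapsto a+b\mathbf j$. Hence
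$$\varinjlim_{K'}H^q_{\rm par}(X_{K'},\mathbb V_k)\otimes\mathbf C=\bigoplus_{a+b=q-|k|}H^{a,b}.$$
Right translations by $G(\mathbf A_f)$ are algebraic and respect $\mathbb V_k$, so they preserve each $H^{a,b}$. The map $\iota$ sends an abelian variety to its complex conjugate, and the Hodge structure at $-\mathbf j$ is conjugate to the one at $\mathbf j$. So $\iota$ identifies $(X_{K'},\mathbb V_k)$ with its complex conjugate, and exchanges $H^{a,b}$ with $H^{b,a}$.

To a $V_\kappa$-valued cochain $\phi$, attach the cochain $\sigma\mapsto y_p\phi(\sigma)$, where $\sigma$ lies in $\{y\}\times\mathbb H$ and $y_p$ acts through $V_k$. This is a cochain with coefficients in $\mathbb V_k\otimes\mathbf Q_p$, and the action of each $\alpha$ becomes a scalar times right translation. Thus $H^q_{\rm par}(X,V_\kappa)\otimes\mathbf C$ is the $\chi^{-1}$-eigenspace of $K$ in the limit above, and $\tau$ acts by a linear combination of right translations.

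It follows that $M\otimes\mathbf C$ is the sum of its intersections with the $H^{a,b}$. As $a+b$ is odd, it is the direct sum of the parts with $a>b$ and with $a<b$. These are exchanged by $\iota$. ∎

### 4.2 Good points

We recall the definitions of [Wu, §§4.2–4.3]. A *clean neighbourhood* of $x\in\mathcal E_0$ is its connected component $\mathcal V$ in some $\pi^{-1}(\mathcal Z_{\mathcal U,h})$, subject to the following conditions: $\mathcal Y=\mathrm{wt}(\mathcal V)$ is an open affinoid, $x$ is alone in its fibre, and $\mathcal V\to\mathcal Y$ is flat, and étale away from $x$.

Let $\eta$ be the idempotent defining $\mathcal V$. Write $A=\mathscr O(\mathcal Y)$, $B=\mathscr O(\mathcal V)$ and $M=\eta H_{\rm par}$. The point $x$ is *good* if, for a small clean neighbourhood, $M$ and $\operatorname{Hom}_A(M,A)$ are free of rank one over $B$. It is *good classical* if moreover its weight is a dominant element of $\mathbf Z_{>0}^g$ and $h$ is small relative to that weight.

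Let $\mathfrak I$ be the kernel of the multiplication map $B\otimes_AB\to B$. Extend $[\cdot,\cdot]$ to a $B$-valued pairing on $M\otimes_AB$. The *adjoint $L$-ideal* is generated by its values on the submodule $(M\otimes_AB)[\mathfrak I]$ killed by $\mathfrak I$, and $L^{\rm adj}$ denotes a generator of this ideal. Finally, $e(x)$ is the largest $e$ such that $\mathfrak m_x^e$ contains the zeroth Fitting ideal of $\Omega^1_{\mathcal E_0/\mathcal W,x}$.

**Proposition 4.2.1.** *Let $(\mathcal U,h)$ be a slope datum, where $\mathcal U$ is a closed polydisc of radius $p^{-n}$, $n\ge1$, around a weight $k\in\mathbf Z^g$. Let $\eta$ be an idempotent in the Hecke algebra of $H_{\rm par}$. Then, for every $q$, the modules $(\eta H^q_{\rm par})^+$ and $(\eta H^q_{\rm par})^-$ have the same generic rank over $\mathscr O(\mathcal U)$.*

*Proof.* Choose $f\neq0$ in the domain $\mathscr O(\mathcal U)$ such that $H_c$, $H$ and $H/H_{\rm par}$ become projective after inverting $f$. A bounded complex of projective modules with projective cohomology is split. So, where $f\ne0$, the modules $H_c$ and $H$ commute with specialisation. So does $H_{\rm par}$, being a direct summand of $H$ there.

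Let $\omega$ be the Teichmüller character and put $\langle t\rangle=t/\omega(t)$. The $\mathbf Q_p$-points of $\mathcal U$ are the weights
$$\kappa_l=\omega^k\langle\cdot\rangle^l,\qquad l\in k+p^{n-1}\mathbf Z_p^g.$$
A non-zero convergent power series cannot vanish at all of them. By continuity, $f(\kappa_l)\ne0$ for all $l$ in some coset of $p^{n'}\mathbf Z_p^g$. This coset contains a dominant $l\in\mathbf Z^g$ with $m(l)>h$. Since $p$ is odd, we can also make $q+|l|$ odd, by adding $p^{n'}$ to $l_1$ if necessary.

Now $\kappa_l=l\chi$ with $\chi=\omega^{k-l}$. By the first paragraph and Proposition 4.1.1, the fibre of $\eta H^q_{\rm par}$ at $\kappa_l$ is $\eta H^q_{\rm par}(X,V_{\kappa_l})^{\le h}$, compatibly with $\iota$. The slope projector on the finite-dimensional space $H^q_{\rm par}(X,V_{\kappa_l})$ is a polynomial in $U_p$, so Lemma 4.1.2 applies to this fibre. Its two eigenspaces thus have equal dimensions. These dimensions are the generic ranks, because $f(\kappa_l)\ne0$. ∎

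*Proof of Theorem 1.1.2.* Suppose that $x$ is good, of weight $k\in\mathbf Z^g$. Then $\operatorname{End}_B(M)=B$, which has no non-trivial idempotents since $\mathcal V$ is connected. The projections onto the cohomological degrees and the operators $(1\pm\iota)/2$ are $B$-linear idempotents. So $M$ lies in a single degree, and one of $M^+$, $M^-$ is zero.

Restrict to a polydisc around $k$ inside $\mathcal Y$. We take it so small that the pseudouniformiser defining the slope datum has constant absolute value. After rescaling $h$, Proposition 4.2.1 applies and shows that $M$ has generic rank zero. But $M\simeq B$ is finite flat over $A$ and has a non-zero fibre at $k$. This is a contradiction. ∎

A good classical point is a good point with weight in $\mathbf Z^g$. Hence (3) and (4) follow, and the proof of Theorem 1.1.1 is complete.

**Remark 4.2.2.** The involution $\iota$ commutes with $\theta$ and multiplies the orientation by $(-1)^{n_0}$. So $[\iota a,\iota b]=(-1)^{n_0}[a,b]$. At a good point, $\iota$ would act on $M$ by a sign. For odd $n_0$, that is, for $g\equiv1,2\pmod4$, the pairing on $M$ and hence $L^{\rm adj}$ would then vanish identically. On the other hand $e(x)$ is finite, because a clean neighbourhood is generically étale.

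### 4.3 The ramification locus in arbitrary rank

We now drop the rank one condition. Let $x\in\mathcal E_0^{\rm fl}$ have dominant weight $k$ and lie over a chart $\mathcal Z_{\mathcal U,h}$, where $\mathcal U$ is a polydisc around $k$ and $h<m(k)$. From here on, $A$ and $B$ denote the local rings at $k$ and $x$. As $A$ is henselian, $B$ is finite free over $A$. Let $M$ be the summand of $H_{\rm par}\otimes A$ belonging to $x$. A subscript $x$ denotes localisation at the eigensystem of $x$.

**Theorem 4.3.1.** *Assume that*

*(a) $M$ is free over $B$, of any rank;*

*(b) the specialisation map $M/\mathfrak m_kM\to H^\bullet_{\rm par}(X,V_k)_x$ is bijective.*

*Then the adjoint $L$-ideal is principal at $x$, and its generator $L^{\rm adj}$ vanishes at $x$ exactly when $\mathrm{wt}$ is ramified there. If $x$ is smooth, then $\operatorname{ord}_xL^{\rm adj}=e(x)$. Moreover, (b) follows from (a) whenever $H^\bullet(\partial X,V_k)_x=0$.*

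*Proof.* We first show that the pairing on $M$ is perfect. The functional $\varepsilon$ factors through $V_k$, as the coefficient of $v$. Since $[\mu,\beta\delta]^\circ=\varepsilon(\beta^*\mu)$, the symmetric form $[\cdot,\cdot]^\circ$ descends to $V_k$. Its radical there is $I$-stable and does not contain $v$, so it is zero by irreducibility. Poincaré duality now makes $[\cdot,\cdot]$ perfect on $H^\bullet_{\rm par}(X,V_k)$. By Lemma 3.2.1 it is perfect on the summand belonging to $x$. By (b) and Nakayama's lemma it is perfect on $M$.

Thus $M\simeq\operatorname{Hom}_A(M,A)$ over $B$. By (a), the $B$-module $\operatorname{Hom}_A(B,A)$ is then projective, hence free on one generator $\lambda$. Write $[a,b]=\lambda(\Phi(a,b))$, where $\Phi$ is a perfect $B$-bilinear form on $M$. Choose $A$-bases $(f_i)$ and $(f_i')$ of $B$ that are dual for the form $\lambda(ff')$.

The isomorphism $B\otimes_AB\simeq\operatorname{End}_A(B)$ given by $f\otimes f'\mapsto\lambda(f\,\cdot)f'$ identifies $(B\otimes_AB)[\mathfrak I]$ with $\operatorname{End}_B(B)$. It sends $\sum f_i\otimes f_i'$ to the identity. So Noether's different $\mathfrak d$, the image of $(B\otimes_AB)[\mathfrak I]$ in $B$, is generated by $\sum f_if_i'$. By (a), the module $(M\otimes_AB)[\mathfrak I]$ consists of the elements $\sum f_ia\otimes f_i'$ with $a\in M$. Two such elements pair to
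$$\sum_{i,j}\lambda\big(f_if_j\Phi(a,b)\big)f_i'f_j'=\Phi(a,b)\sum_jf_jf_j'.$$
As $\Phi$ takes a unit value, the adjoint $L$-ideal equals $\mathfrak d$.

Two classical facts give the assertions about $L^{\rm adj}$. First, $\mathfrak d\subset\mathfrak m_x$ if and only if $B$ is ramified over $A$ [AB, Theorem 2.7]. Second, $\mathfrak d=\operatorname{Fitt}_0\Omega^1_{B/A}$ when $B$ is a finite flat complete intersection over $A$ [Kun, §10], as it is when both rings are regular.

For the last assertion, let $z_1,\dots,z_g$ be coordinates on $\mathcal U$ centred at $k$. For either $X$ or $\partial X$, let $\mathsf H_i$ be the stalk at $x$ of the slope $\le h$ cohomology with coefficients in $D^r_{\kappa_{\mathcal U}}/(z_1,\dots,z_i)$. Multiplication by $z_i$ on the coefficients gives exact sequences
$$0\to\mathsf H^q_{i-1}/z_i\to\mathsf H^q_i\to\mathsf H^{q+1}_{i-1}[z_i]\to0.$$
For $\partial X$, we have $\mathsf H_g=0$ by the hypothesis and Proposition 4.1.1 applied to $C/C_c$. Nakayama's lemma and descending induction give $\mathsf H_0=0$. Hence, for $X$, we have $\mathsf H_0=M$ and $\mathsf H_g=H^\bullet_{\rm par}(X,V_k)_x$. By (a), $M$ is free over $A$, so the right-hand terms vanish successively and $\mathsf H_g=M/\mathfrak m_kM$. ∎

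**Remark 4.3.2.** Condition (a) holds at every smooth point where $M$ is flat over $A$, since $M$ is then a maximal Cohen–Macaulay module over the regular ring $B$. For $g=1$, the condition on the boundary holds for every cuspidal eigenform.
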